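\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\GT}{\widehat{\mathrm{GT}}}
\newcommand{\GTt}{\widetilde{\mathrm{GT}}}
\newcommand{\Gal}{\mathrm{Gal}_{\Q}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\PBr}{\mathrm{PBr}}
\newcommand{\LLL}{\overline{\mathrm{LL}}}
\newcommand{\nit}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Disc}{Disc}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
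\newtheorem{definition}[prop]{Definition}
\newtheorem{theointro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exemple}[prop]{Example}

\title[Grothendieck--Teichm\"uller actions on complex braid groups]{Grothendieck--Teichm\"uller actions on profinite complex braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drinfeld's action of the profinite Grothendieck--Teichm\"uller group on the completions of the usual braid groups extends the action of the absolute Galois group of $\Q$. We construct an outer action with the same property for the braid group of every irreducible complex reflection group, and in particular for every irreducible Artin group of spherical type. This action is faithful in rank at least $2$, and it coincides with Drinfeld's for the symmetric groups on at least four letters.

The construction rests on the labeled symmetric configurations which underlie the Springer categories of Bessis and Garnier. They exhibit a complex braid group as a subquotient of an annular braid group, and we show that this subquotient is preserved by the whole Grothendieck--Teichm\"uller group.
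\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $G<\GL(V)$ be an irreducible complex reflection group, let $M$ be its space of regular orbits, and let $B=\pi_1(M)$ be its braid group. The variety $M$ can be defined over $\Q$ \cite{MM}, so the absolute Galois group $\Gal$ of $\Q$ has an outer action on the profinite completion $\widehat{B}$. When $G$ is a symmetric group, this action extends to the profinite Grothendieck--Teichm\"uller group $\GT\supset\Gal$, by work of Drinfeld, Ihara and Matsumoto \cite{Dri,Iha,IM}. Minamide and Nakamura \cite{MN} later showed that, on at least four strands, $\GT$ accounts for all of $\Out(\widehat B)$ up to an abelian factor.

Much less is known for other groups. Matsumoto \cite{Mat} described the Galois action on the Artin group of type $E_7$. Marin \cite{Mar} proved that the Galois action on $\widehat B$ is faithful when $G$ is not abelian, and he examined its possible connections with $\GT$. The completions of spherical Artin groups have since been studied through their finite quotients \cite{GHP,HNRSV}. This leaves the following question: \emph{does the Galois action on $\widehat B$ extend to $\GT$ for every $G$?}

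Drinfeld's action can be restricted to suitable finite index subgroups of the usual braid groups, which settles type $B_n$ for instance. This does not reach the Artin groups of types $E_6,E_7,E_8,F_4,H_3,H_4$, nor the braid groups of $G_{24},G_{27},G_{29},G_{31},G_{33},G_{34}$, and as far as we know the question was open for all of them. The difficulty is that $\GT$ is defined by equations coming from configurations of at most five points on the sphere. The relations of an exceptional braid group could well impose further equations. Our first result says that this does not happen. We write $\lambda(F)\in\widehat\Z^\times$ for the cyclotomic character of $F\in\GT$.

\begin{theointro}[Section \ref{sec:proofmain}]\label{theo:main}
Let $G$ be an irreducible complex reflection group. There is a continuous morphism $\Theta:\GT\to\Out(\widehat B)$ with the following properties.
\begin{enumerate}[(a)]
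\item The restriction of $\Theta$ to $\Gal$ is the outer Galois action attached to a model of $M$ over $\Q$.
\item For every braided reflection $\sigma$ and every $F\in\GT$, there is a braided reflection $\sigma'$ such that $\Theta(F)(\sigma)$ is conjugate to $\sigma'^{\lambda(F)}$.
\item For every central element $\beta$ of $B$, we have $\Theta(F)(\beta)=\beta^{\lambda(F)}$.
\end{enumerate}
\end{theointro}

For all the groups listed above except $F_4$, there is only one model over $\Q$ compatible with the grading of $V/G$, and it is the model in (a) (Remark \ref{rem:unique}). Our second result extends Marin's faithfulness theorem from $\Gal$ to $\GT$.

\begin{theointro}[Theorem \ref{theo:faithful}]\label{theo:intro2}
If $G$ has rank at least $2$, then $\Theta$ is injective.
\end{theointro}

For the symmetric group, our construction sees a polynomial through its critical values, whereas Drinfeld's sees it through its roots. The two actions nevertheless agree.

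\begin{theointro}[Theorem \ref{theo:drinfeld}]\label{theo:intro3}
If $G=\Sym_n$ with $n\geqslant4$, then $\Theta$ is Drinfeld's outer action.
\end{theointro}

The starting point is the method of Garnier's paper \cite{Gar}, which develops that of Bessis \cite{Bes}. In order to study the centralizer of a regular element in a well-generated group $W$, one represents its regular orbits by configurations in $\C^*$ with a rotational symmetry, labeled by factorizations of a Coxeter element. Garnier shows that the resulting Springer groupoid is presented by Hurwitz relations, and that braided reflections are obtained by repeating an elementary move until it closes up into an atomic loop.

We divide these configurations by their symmetry. The labels then form a finite set on which an annular braid group acts. The group $B$ is the quotient of a stabilizer by powers of half-twists, and the braided reflections are the first powers of certain full twists which lie in the stabilizer (Proposition \ref{prop:subquotient}). Since $\GT$ acts on the completed annular braid group and respects twists, it is enough to show that it preserves the stabilizer up to conjugacy. For this we rewrite the labels as morphisms from a free group to $W$, subject to conditions which $\GT$ visibly preserves (Proposition \ref{prop:springer}). Well-generated groups, the badly-generated groups of the infinite series, $G_{22}$ and $G_{31}$ are all handled by this one argument. The groups $G_{12}$ and $G_{13}$ need a short separate computation.

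Two further ideas are borrowed. The way we let $\GT$ act on labels is a form of Fried's branch cycle argument \cite{Fri}. Passing to a covering and then filling in some punctures is the mechanism of Tsujimura's combinatorial Belyi cuspidalization \cite{Tsu}, which concerns curves and open subgroups of $\GT$. His theorem is the main input for Theorems \ref{theo:intro2} and \ref{theo:intro3}, but it is not used for Theorem \ref{theo:main}. We give no formula for $\Theta$ on the standard generators, and we do not claim that $\Theta$ is the only extension of the Galois action.

\section{Preliminaries on the Grothendieck--Teichm\"uller group}\label{sec:GT}

Morphisms and actions of profinite groups are assumed to be continuous. We write $\ad(g)$ for $x\mapsto gxg^{-1}$, and we use the same letter for an element of a group and for its image in the completion. A statement holds \nit{for $F$ close to $1$} if it holds for all $F$ in some open subgroup of $\GT$.

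\subsection{Drinfeld's action}
Let $C:=\PP^1\setminus\{0,1,\infty\}$, and let $\Pi_C$ be the completion of $\pi_1(C)$. It is free on two loops $x,y$ around $0$ and $1$, and its open subgroups have trivial centralizers.

The elements of $\GT$ are the pairs $F=(\lambda,f)$, with $\lambda\in\widehat\Z^\times$ and $f$ in the closed derived subgroup of $\Pi_C$, which satisfy Drinfeld's three equations and for which
\[x\mapsto x^\lambda,\qquad y\mapsto f^{-1}y^\lambda f\]
is an automorphism of $\Pi_C$. We also denote this automorphism by $F$. The resulting morphism $\GT\to\Out(\Pi_C)$ is injective, and its image commutes with $\Aut(C)=\Sym_3$. There is an embedding $\gamma\mapsto F_\gamma$ of $\Gal$ into $\GT$ such that $\lambda(F_\gamma)$ is the cyclotomic character $\chi(\gamma)$. For all this see \cite{Dri,Iha,LS}.

Let $\Br_m$ be the braid group on $m$ strands, numbered $0,\ldots,m-1$, and let $\PBr_m$ be its pure subgroup. The generator $s_i$ exchanges the strands $i-1$ and $i$. For $2\leqslant i\leqslant m$ we set $y_i:=s_{i-1}\cdots s_2s_1^2s_2\cdots s_{i-1}$.

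\begin{theo}\label{theo:drinfeldaction}\cite{Dri,IM,LS}
The formulas
\[F(s_1)=s_1^\lambda,\qquad F(s_i)=f(y_i,s_i^2)^{-1}\,s_i^\lambda\, f(y_i,s_i^2)\quad(i\geqslant2)\]
define an action of $\GT$ on $\widehat\Br_m$, for which $F(y_i)=y_i^\lambda$.

The configuration space of $m$ ordered points of the affine line has a rational tangential basepoint which identifies the arithmetic fundamental group of the unordered configuration space with $\widehat\Br_m\rtimes\Gal$, where $\gamma$ acts by $F_\gamma$.
\end{theo}

These actions are compatible with the maps $\widehat\Br_m\to\widehat\Br_{m+1}$. As $\lambda$ is odd, $\GT$ stabilizes $\widehat\PBr_m$ and acts trivially on $\Sym_m$. The quotient of $\PBr_3$ by its center is $\pi_1(C)$, with $x=s_1^2$ and $y=s_2^2$, and the action induced on $\Pi_C$ is the one above.

\subsection{Annular braids}
In this section, we fix an integer $k\geqslant1$. Let $E_k:=\C^k/\Sym_k$ be the space of multisets of $k$ complex numbers, with the elementary symmetric functions $e_1,\ldots,e_k$ as coordinates. Let $E_k^\circ$ be the subset of multisets avoiding $0$, and let $U_k\subset E_k^\circ$ be the subset of multisets with $k$ distinct points. The fundamental group of $U_k$ is the \nit{annular braid group}
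\[\Lambda_k:=\langle s_1^2,s_2,\ldots,s_k\rangle\subset\Br_{k+1},\]
which is the stabilizer of the strand $0$. We denote by $z=y_2\cdots y_{k+1}$ its central element given by a rotation of angle $2\pi$.

By Theorem \ref{theo:drinfeldaction}, the group $\GT$ acts on $\widehat\Lambda_k$, we have $F(z)=z^\lambda$, and the arithmetic fundamental group of $U_k$ is $\widehat\Lambda_k\rtimes\Gal$.

Let $\Ff$ be the kernel of the morphism $\PBr_{k+2}\to\PBr_{k+1}$ which forgets the last strand. It is free on the elements
\[x_j:=s_{k+1}\cdots s_{j+2}\,s_{j+1}^2\,s_{j+2}^{-1}\cdots s_{k+1}^{-1}\qquad(0\leqslant j\leqslant k),\]
and $x_\infty:=x_0x_1\cdots x_k$ is equal to $y_{k+2}$. For $\kappa\in U_k$, the group $\Ff$ is the fundamental group of $\C\setminus(\kappa\cup\{0\})$, based far away in a fixed direction. The element $x_0$ turns around $0$, the other $x_j$ turn around the points of $\kappa$, and $x_\infty$ is the boundary loop. The monodromy action of $\Lambda_k$ on $\Ff$ is conjugation in $\Br_{k+2}$. It fixes $x_\infty$ and the conjugacy class of $x_0$, and it permutes the classes of $x_1,\ldots,x_k$. The element $z$ acts by $\ad(x_\infty^{-1})$.

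\begin{lem}\label{lem:free}
Every $F\in\GT$ stabilizes $\widehat\Ff$. We have $F(x_\infty)=x_\infty^\lambda$, and $F(x_j)$ is conjugate to $x_j^\lambda$ in $\widehat\Ff$.
\end{lem}
\begin{proof}
Write $x_j=bs_{j+1}^2b^{-1}$. Then $F(x_j)=b's_{j+1}^{2\lambda}b'^{-1}$, where $b'$ induces the same permutation as $b$. Thus $F(x_j)$ is conjugate to $x_j^\lambda$ in $\widehat\PBr_{k+2}=\widehat\Ff\rtimes\widehat\PBr_{k+1}$. The second factor preserves the $\widehat\Ff$-conjugacy class of $x_j$, so the conjugating element can be taken in $\widehat\Ff$. The claim on $x_\infty=y_{k+2}$ is part of Theorem \ref{theo:drinfeldaction}.
\end{proof}

In particular, forgetting the last strand commutes with the action of $\GT$.

\subsection{Rigidity results}
The results of this section are only needed in Section \ref{sec:faithful}. A \nit{Belyi diagram} consists of a connected finite unramified covering $U\to C$ and an open immersion $\iota:U\to C$. The covering identifies the completion $\Pi_U$ of $\pi_1(U)$ with an open subgroup of $\Pi_C$, and $\iota$ induces a surjection $\iota_*:\Pi_U\to\Pi_C$.

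\begin{theo}\cite[Theorem A]{Tsu}\label{theo:tsujimura}
Fix a Belyi diagram. For $F$ close to $1$, there are $g,g'\in\Pi_C$ such that $\ad(g)\circ F$ stabilizes $\Pi_U$ and such that $\iota_*\circ\ad(g)\circ F=\ad(g')\circ F\circ\iota_*$ on $\Pi_U$.
\end{theo}

\begin{cor}\label{cor:belyi}
Fix a Belyi diagram and an open subgroup $A$ of $\Pi_C$. For $F$ close to $1$, we have $F(\Pi_U)=\Pi_U$, and $\iota_*\circ F=\ad(g_F)\circ F\circ\iota_*$ for some $g_F\in A$.
\end{cor}
\begin{proof}
The pairs $(g,F)$ for which the conclusion of Theorem \ref{theo:tsujimura} holds with some $g'$ form a closed subgroup of $\Pi_C\rtimes\GT$. It contains $\Pi_U$ and has an open image in $\GT$, so it is open. It therefore contains $(1,F)$ for $F$ close to $1$. The corresponding element $g_F$ is unique, as $\Pi_C$ has trivial center. The map $F\mapsto g_F$ has a closed graph, hence it is continuous, and $g_1=1$.
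\end{proof}

\begin{lem}\label{lem:slim}
\begin{enumerate}[(a)]
\item Two automorphisms of $\Pi_C$ which agree on an open subgroup are equal.
\item The open subgroups of $\GT$ have trivial centralizers in $\GT$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If $\alpha$ is the identity on an open normal subgroup, then $g^{-1}\alpha(g)$ centralizes this subgroup for all $g$, so it is trivial.

(b) By the Grothendieck conjecture for affine curves over number fields \cite{Tam}, the centralizer in $\Out(\Pi_C)$ of an open subgroup of $\Gal$ is $\Sym_3$. The group $\GT$ preserves the conjugacy classes of $\overline{\langle x\rangle}$ and $\overline{\langle y\rangle}$, so it meets $\Sym_3$ trivially.
\end{proof}

\begin{theo}\cite[Theorem B]{MN}\label{theo:MN}
For $n\geqslant4$, we have $\Out(\widehat\Br_n)=\GT\times(1+n(n-1)\widehat\Z)^\times$. The first factor acts as in Theorem \ref{theo:drinfeldaction}. An element $\nu=1+n(n-1)e$ of the second factor acts by the automorphism $\phi_\nu$ which multiplies each $s_i$ by the $e$-th power of the full twist.
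\end{theo}

\section{Complex reflection groups, braid groups and labels}

\subsection{Reminders on complex braid groups}\label{sec:reminders}
In this section, we fix an irreducible complex reflection group $G<\GL(V)$. Our references are \cite{LT,BMR}. Let $X\subset V$ be the complement of the reflecting hyperplanes. The quotient $Q:=V/G$ is an affine space, on which $\C^*$ acts with the degrees of $G$ as weights. The subset $M:=X/G$ is the complement of the discriminant hypersurface $D$.

The braid group $B:=\pi_1(M)$ is an extension of $G$ by $P:=\pi_1(X)$. Its \nit{braided reflections} are the positive meridians of the irreducible components of $D$. The center of $B$ is generated by the loop $\theta\mapsto e^{i\theta}x$, for $0\leqslant\theta\leqslant2\pi/|Z(G)|$, and it maps onto $Z(G)$ (see \cite[Theorem 2.24]{BMR} and \cite[Section 12]{Bes}).

Two groups are \nit{isodiscriminantal} if their pairs $(Q,D)$ are isomorphic. Every irreducible group is isodiscriminantal to an irreducible group whose reflections have order $2$ \cite[Theorem 2.2]{Bes}. By the classification, a group of the latter kind is either well-generated, or one of
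\[G(2e,e,k)\ \ (e,k\geqslant2),\qquad G_{12},\qquad G_{13},\qquad G_{22},\qquad G_{31}.\]
Moreover, for fixed $e$ and $k$, the groups $G(de,e,k)$ with $d\geqslant2$ are isodiscriminantal. Indeed, in terms of the elementary symmetric functions of the $z_i^{de}$ and of $(z_1\cdots z_k)^d$, their discriminant does not depend on $d$.

\subsection{The Lyashko--Looijenga map}\label{sec:LL}
In this section and the next, we fix an irreducible well-generated group $W<\GL(V_W)$ of rank $n$, whose reflections have order $2$. We write $Q_W$ and $M_W$ for the associated spaces. The highest degree $h$ of $W$ occurs only once. We choose basic invariants $f_1,\ldots,f_n$ with $f_n$ of degree $h$, and we write $x+\tau$ for the point obtained from $x\in Q_W$ by adding $\tau\in\C$ to its last coordinate.

The discriminant has weighted degree $nh$, and we may take it to be monic of degree $n$ in $f_n$ \cite[Theorem 2.4]{Bes}. The (extended) \nit{Lyashko--Looijenga map} $\LLL:Q_W\to E_n$ sends $x$ to the multiset of roots of $\tau\mapsto\Disc(x+\tau)$. Thus $M_W=\LLL^{\,-1}(E_n^\circ)$, and $\LLL(\xi x)=\xi^h\LLL(x)$ for $\xi\in\C^*$.

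The set $\Uu$ of points $x$ such that $\LLL(x)$ avoids $i\mathbb{R}_{\geqslant0}$ is contractible \cite[Lemma 6.3]{Bes}. We use it as a basepoint, and the choice of a lift of $\Uu$ to $V_W$ gives a morphism $\pi_1(M_W,\Uu)\to W$. If $\LLL(x)=\kappa$, then $\tau\mapsto x+\tau$ maps $\C\setminus\kappa$ to $M_W$, and it maps $iR$ into $\Uu$ for large $R$. We obtain a morphism
\[\theta_x:\pi_1(\C\setminus\kappa,\,i\infty)\longrightarrow W,\]
which we call the \nit{label} of $x$. It is locally constant as long as $\kappa$ has distinct points. It sends the boundary loop to a Coxeter element $c$, which does not depend on $x$. By definition, $c$ has an eigenvector outside the reflecting hyperplanes for the eigenvalue $\zeta_h:=e^{2i\pi/h}$.

\begin{theo}\cite[Theorems 5.3 and 7.20]{Bes}, see also \cite{Dou}.\label{theo:bessis}
The morphism $\LLL$ is finite, and it is an unramified covering over the multisets with $n$ distinct points. If $\kappa$ is such a multiset, then $x\mapsto\theta_x$ is a bijection from $\LLL^{\,-1}(\kappa)$ to the set of morphisms $\pi_1(\C\setminus\kappa,i\infty)\to W$ which send every meridian to a reflection and the boundary loop to $c$.
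\end{theo}

In \cite{Bes}, labels are recorded by their values on a standard basis of meridians, that is, as factorizations of $c$ into $n$ reflections.

\subsection{Galois automorphisms}
Let $K_W\subset\Q^{\mathrm{ab}}$ be the field generated by the traces of the elements of $W$. We need the following consequence of the main results of Marin and Michel.

\begin{theo}\cite{MM}\label{theo:MM}
In a suitable basis, $W$ is a subgroup of $\GL_n(\overline\Q)$ which is stable under $\Gal$, and the induced morphism $\Gal\to\Out(W)$ factors through $\mathrm{Gal}(K_W/\Q)$.
\end{theo}

\begin{lem}\label{lem:psi}
There is a morphism $\gamma\mapsto\psi_\gamma$ from $\Gal$ to $\Aut(W)$ such that:
\begin{enumerate}[(a)]
\item $\psi_\gamma$ permutes the reflections, and $\psi_\gamma(c)=c^{\chi(\gamma)}$;
\item if $\chi(\gamma)=1$, then $\psi_\gamma$ is conjugation by a power of $c$.
\end{enumerate}
\end{lem}
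\begin{proof}
We work in the basis of Theorem \ref{theo:MM}. The graded ring of invariants is stable under $\Gal$, so it admits basic invariants $f'_1,\ldots,f'_n$ with rational coefficients, where $f'_n$ has degree $h$. The $\zeta_h$-eigenspace of $c$ is a line, as $h$ divides exactly one degree. The invariants $f'_1,\ldots,f'_{n-1}$ vanish on this line, and we choose $v$ on it with $f'_n(v)=1$. The orbit $Wv$ is free. It is stable under $\Gal$, since it is a fiber of $(f'_1,\ldots,f'_n)$ over a rational point.

For $\gamma\in\Gal$, let $\ell_\gamma$ be the unique semilinear map of the form $w\circ\gamma$, with $w\in W$, which fixes $v$. By uniqueness, $\gamma\mapsto\ell_\gamma$ is a morphism. Let $\psi_\gamma$ be conjugation by $\ell_\gamma$. It permutes the reflections, and
\[\psi_\gamma(c)v=\ell_\gamma(\zeta_hv)=\zeta_h^{\chi(\gamma)}v=c^{\chi(\gamma)}v.\]
This proves (a). If $\chi(\gamma)=1$, then $\gamma$ is trivial on $K_W$, so $\psi_\gamma=\ad(w)$ for some $w\in W$, which commutes with $c$ by (a). Then $wv=\xi v$ for some $\xi\in\C^*$, and $\xi^h=1$ because $f'_n(v)=1$. Hence $w$ is a power of $c$.
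\end{proof}

\section{Annular models}\label{sec:models}

In this section, we fix an irreducible complex reflection group $G$ of rank $k$, and we keep the notation of Section \ref{sec:reminders}. We isolate the properties of a map $Q\to E_k$ which produce an action of $\GT$.

\subsection{Braid groups as subquotients}

\begin{definition}\label{def:model}
An \nit{annular model} of $G$ is a finite morphism $L:Q\to E_k$ such that:
\begin{enumerate}[(1)]
\item there is an integer $N\geqslant1$ with $L(\xi x)=\xi^NL(x)$ for all $\xi\in\C^*$ and $x\in Q$;
\item $L^{-1}(E_k^\circ)=M$;
\item $Y:=L^{-1}(U_k)\to U_k$ is an unramified covering.
\end{enumerate}
\end{definition}

Let $L$ be an annular model. It is surjective for dimension reasons, and $Y$ is connected, as it is Zariski open in $Q$. The group $\Lambda_k$ thus acts transitively on the fiber $T$ of $L$ over the basepoint of $U_k$. We fix $t\in T$, and we denote its stabilizer by $\Gamma=\pi_1(Y,t)$.

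\begin{prop}\label{prop:subquotient}
The inclusion $Y\subset M$ induces a surjection $\Gamma\to B$.
\begin{enumerate}[(a)]
\item Its kernel is generated by the groups $\Gamma\cap\langle\tau\rangle$, where $\tau$ runs over the conjugates of $s_2$ in $\Lambda_k$. (There are none if $k=1$.)
\item The braided reflections are the images of the elements $\tau^e$, where $\tau$ is a conjugate of $s_1^2$ in $\Lambda_k$ and $e$ is the index of $\Gamma\cap\langle\tau\rangle$ in $\langle\tau\rangle$.
\item Every central element of $B$ is the image of an element of $\Gamma\cap\langle z\rangle$.
\end{enumerate}
\end{prop}
\begin{proof}
The complement of $Y$ in the smooth variety $M$ is a hypersurface. Hence $\Gamma\to B$ is onto, and its kernel is generated by the meridians of this hypersurface.

The complement of $U_k$ in $E_k$ consists of the hypersurface of multisets containing $0$ and, if $k\geqslant2$, of the hypersurface of multisets with a repeated point. Both are irreducible, and their meridians are the conjugates of $s_1^2$ and of $s_2$, respectively. As $L$ is finite, each irreducible component of $Q\setminus Y$ maps onto one of them.

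Near a general point of either hypersurface, $U_k$ is the product of a punctured disc and a polydisc. Each connected component of $Y$ above this product is a covering $(u,u')\mapsto(u^e,u')$, and since $Q$ is normal, $L$ is given by the same formula across $u=0$. The meridians of $Q\setminus Y$ are therefore the positive generators of the groups $\Gamma\cap\langle\tau\rangle$, for $\tau$ a meridian of $E_k\setminus U_k$. With condition (2), this gives (a) and (b).

The group $Z(G)$ acts trivially on $Q$, so $|Z(G)|$ divides $N$. The loop which generates $Z(B)$, when based at $t$, lies in $Y$ and covers $z^{N/|Z(G)|}$. This proves (c).
\end{proof}

\subsection{Stable models}
The automorphisms of Lemma \ref{lem:psi} depend on $\gamma$, and not only on $\chi(\gamma)$. For this reason we introduce the profinite group
\[\GTt:=\{(F,\gamma)\in\GT\times\Gal~|~\lambda(F)=\chi(\gamma)\}.\]
It maps onto $\GT$, since $\chi$ is onto, and it acts on $\widehat\Lambda_k$ through this quotient. It contains $\Gal$ as the set of pairs $(F_\gamma,\gamma)$.

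\begin{definition}\label{def:stable}
An annular model is \nit{stable} if the action of $\widehat\Lambda_k$ on $T$ extends to an action of $\widehat\Lambda_k\rtimes\GTt$ in which every element of $\GTt$ of the form $(1,\gamma)$ acts as a power of $z$. We always fix such an extension.
\end{definition}

\begin{theo}\label{theo:stable}
A stable annular model of $G$ determines a morphism $\Theta:\GT\to\Out(\widehat B)$ which satisfies the conclusions of Theorem \ref{theo:main}.
\end{theo}
\begin{proof}
Let $\widetilde\Gamma$ be the stabilizer of $t$ in $\widehat\Lambda_k\rtimes\GTt$. Since $\widehat\Lambda_k$ is transitive on $T$, we have an exact sequence
\[1\longrightarrow\widehat\Gamma\longrightarrow\widetilde\Gamma\longrightarrow\GTt\longrightarrow1.\]
An element of $\widetilde\Gamma$ above $(F,\gamma)$ acts on $\widehat\Lambda_k$ by an automorphism $\alpha=\ad(b)\circ F$, with $b\in\widehat\Lambda_k$, and $\alpha$ stabilizes $\widehat\Gamma$.

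Let $I\subset\widehat\Gamma$ be the closed subgroup generated by the groups $\widehat\Gamma\cap\overline{\langle\tau\rangle}$, where $\tau$ runs over the conjugates of $s_2$ in $\widehat\Lambda_k$. As $\widehat\Lambda_k=\widehat\Gamma\Lambda_k$, each such $\tau$ is conjugate under $\widehat\Gamma$ to a conjugate of $s_2$ in $\Lambda_k$. Proposition \ref{prop:subquotient}(a) and the right exactness of completion then give $\widehat\Gamma/I=\widehat B$.

Now $F(s_2)$ is conjugate to $s_2^\lambda$ in $\widehat\Lambda_k$, so $\alpha$ permutes the groups $\overline{\langle\tau\rangle}$ and stabilizes $I$. We obtain a morphism $\GTt\to\Out(\widehat B)$. An element $(1,\gamma)$ has a lift to $\widetilde\Gamma$ for which $b$ is a power of $z$. For this lift $\alpha$ is the identity, so our morphism factors through a morphism $\Theta:\GT\to\Out(\widehat B)$.

We prove (a). By restriction, $T$ is a finite set with an action of $\widehat\Lambda_k\rtimes\Gal$, which is the arithmetic fundamental group of $U_k$. It defines a model $Y_\Q\to U_{k,\Q}$ of the covering $Y\to U_k$. The outer Galois action on $\widehat\Gamma$ attached to $Y_\Q$ is the one induced by $\widetilde\Gamma$. The variety $M$ is normal and finite over $E_k^\circ$, so it is the normalization of $E_k^\circ$ in $Y$. Hence the normalization $M_\Q$ of $E^\circ_{k,\Q}$ in $Y_\Q$ is a model of $M$. The open immersion $Y_\Q\to M_\Q$ shows that the outer Galois action on $\widehat B$ is induced by the one on $\widehat\Gamma$, which is (a).

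Let $\tau$ and $e$ be as in Proposition \ref{prop:subquotient}(b). As $F(s_1^2)=s_1^{2\lambda}$, we have $\alpha(\tau)=\tau'^{\lambda}$ for some conjugate $\tau'$ of $s_1^2$ in $\widehat\Lambda_k$. Up to conjugation by $\widehat\Gamma$, we may assume that $\tau'$ is a conjugate of $s_1^2$ in $\Lambda_k$. Since $\alpha$ stabilizes $\widehat\Gamma$, the index attached to $\tau'$ is again $e$. The equality $\alpha(\tau^e)=(\tau'^e)^\lambda$ gives (b). Lastly, (c) follows from Proposition \ref{prop:subquotient}(c) and from $\alpha(z)=z^\lambda$.
\end{proof}

Replacing $t$ with another point of $T$ conjugates $\widetilde\Gamma$ by an element of $\Lambda_k$. This amounts to a change of basepoint in $M$, and it does not affect $\Theta$.

\begin{rem}\label{rem:unique}
Normalizing $E_{k,\Q}$ in $Y_\Q$ gives a model of the pair $(Q,D)$. The action of $\C^*$ on $Q$ is the unique lift of an action on $E_k$, so this model is graded.

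Suppose that the reflections of $G$ have order $2$, and that the normalizer of $G$ in $\GL(V)$ is $\C^*G$. The second condition holds for all exceptional groups satisfying the first, except $F_4$ \cite[Proposition 3.13]{BMM}. A graded automorphism of $(Q,D)$ preserves $P$, which is generated by the squares of the braided reflections. It thus lifts to an automorphism of $V$ commuting with scalars, that is, to a linear map normalizing $G$. The group of graded automorphisms of $(Q,D)$ is then $\mathbb{G}_m$, and by Hilbert's Theorem 90 there is only one graded model over $\Q$. In types $E_6,E_7,E_8$, for example, $\Theta$ extends the Galois action defined by the root lattice.
\end{rem}

\section{Construction of stable models}

\subsection{Regular centralizers}
In this section, we fix a well-generated group $W$ as in Section \ref{sec:LL}, along with a regular number $d$ for $W$. As in \cite{Gar}, we set
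\[p:=\frac{d}{\gcd(d,h)},\qquad q:=\frac{h}{\gcd(d,h)}.\]
Let $G$ be the centralizer of a $\zeta_d$-regular element of $W$, acting on its $\zeta_d$-eigenspace. It is a complex reflection group, whose degrees are the degrees of $W$ divisible by $d$. Its spaces $Q$ and $M$ are the fixed loci of $\mu_d$ in $Q_W$ and $M_W$ (see \cite[Theorems 11.24 and 11.33]{LT} and \cite[Theorem 1.9]{Bes}).

\begin{prop}\label{prop:springer}
Suppose that $G$ is irreducible of rank $k$, and that $n=pk$. Then $G$ has a stable annular model.
\end{prop}
\begin{proof}
\emph{The model.} Let $x\in Q$. We have $\zeta_d\cdot(x+\tau)=x+\zeta_d^h\tau$, and $\zeta_d^h$ is a primitive $p$-th root of unity. As $p$ divides $n$, we have $\zeta_d^{nh}=1$. Hence $\Disc(x+\tau)$ is a monic polynomial of degree $k$ in $\tau^p$, and we let $L(x)\in E_k$ be the multiset of its roots as a polynomial in $\tau^p$.

In other words, we identify $E_k$ with the space of $\mu_p$-invariant multisets in $E_n$ by taking $p$-th roots, and $L$ is the restriction of $\LLL$ to the closed subvariety $Q$. Thus $L$ is finite, and it satisfies conditions (1) and (2) of Definition \ref{def:model}, with $N=ph$.

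Under this identification, $U_k$ consists of multisets with distinct points. By Theorem \ref{theo:bessis}, $Y':=\LLL^{\,-1}(U_k)\to U_k$ is an unramified covering. The group $\mu_d$ acts on $Y'$ by deck transformations, and $Y=L^{-1}(U_k)$ is its fixed locus. It follows that $Y$ is a union of connected components of $Y'$, which gives condition (3).

\emph{The fiber.} Let $\kappa$ be the basepoint of $U_k$, let $\kappa'$ be the set of $p$-th roots of its points, and let $T'$ be the fiber of $Y'$ over $\kappa$. Let $\Ff_p$ be the kernel of the morphism $\Ff\to\Z/p\Z$ which sends $x_0$ to $1$ and $x_1,\ldots,x_k$ to $0$. The $p$-th power map identifies $\Ff_p$ with the fundamental group of $\C\setminus(\kappa'\cup\{0\})$, compatibly with the monodromy of $\Lambda_k$. The loop around $0$ is $x_0^p$, the boundary loop is $x_\infty^p$, and the meridians of the points of $\kappa'$ are the $\Ff$-conjugates of $x_1,\ldots,x_k$.

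By Theorem \ref{theo:bessis}, the $\Lambda_k$-set $T'$ is therefore the set of morphisms $\theta:\Ff_p\to W$ such that
\begin{enumerate}[(i)]
\item $\theta(x_0^p)=1$;
\item $\theta$ sends every $\Ff$-conjugate of $x_1,\ldots,x_k$ to a reflection;
\item $\theta(x_\infty^p)=c$.
\end{enumerate}
Here $b\in\Lambda_k$ acts by $\theta\mapsto\theta\circ\ad(b)^{-1}$. For $x\in T'$, the path $\vartheta\mapsto e^{i\vartheta}x$, with $0\leqslant\vartheta\leqslant2\pi/d$, joins $x$ to $\zeta_dx$ in $Y'$. It covers a rotation of $\kappa$ of angle $2\pi ph/d=2\pi q$, which is the loop $z^q$. Consequently, the fiber $T$ of $L$ is the set of fixed points of $z^q$ in $T'$.

\emph{Stability.} We regard the elements of $T'$ as morphisms $\widehat\Ff_p\to W$. Conditions (i) and (ii) then hold for all $\widehat\Ff$-conjugates of $x_0^p$ and of $x_1,\ldots,x_k$, because $\widehat\Ff=\widehat\Ff_p\Ff$ and $\Ff=\Ff_p\langle x_0\rangle$.

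Let $g=(b,(F,\gamma))\in\widehat\Lambda_k\rtimes\GTt$, and let $\alpha_g:=\ad(b)\circ F$. By Lemma \ref{lem:free}, $\alpha_g$ is an automorphism of $\widehat\Ff$. It sends $x_\infty$ to $x_\infty^\lambda$, it sends $x_0$ to a conjugate of $x_0^\lambda$, and it sends each of $x_1,\ldots,x_k$ to a conjugate of some $x_j^\lambda$ with $j\geqslant1$. In particular it stabilizes $\widehat\Ff_p$. With $\psi$ as in Lemma \ref{lem:psi}, we set
\[g\cdot\theta:=\psi_\gamma\circ\theta\circ\alpha_g^{-1}.\]
This morphism satisfies (i). It satisfies (ii), since $\lambda$ is odd and $\psi_\gamma$ permutes the reflections. It also satisfies (iii), since
\[(g\cdot\theta)(x_\infty^p)=\psi_\gamma\big(c^{1/\lambda}\big)=c^{\chi(\gamma)/\lambda}=c.\]
We have thus extended the action of $\widehat\Lambda_k$ on $T'$ to $\widehat\Lambda_k\rtimes\GTt$. As $F(z)=z^\lambda$, the closure of $\langle z^q\rangle$ is normal in this group, so its fixed set $T$ is stable.

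Lastly, $z$ acts on $\Ff$ by $\ad(x_\infty^{-1})$, so $z^p\cdot\theta=\theta\circ\ad(x_\infty^p)=\ad(c)\circ\theta$. By Lemma \ref{lem:psi}(b), every element $(1,\gamma)$ of $\GTt$ acts on $T$ as a power of $z^p$.
\end{proof}

\begin{exemple}\label{ex:cases}
Proposition \ref{prop:springer} applies in the following cases.
\begin{enumerate}[(a)]
\item For $d=1$, we have $p=1$ and $G=W$.
\item For $W=E_8$ and $d=4$, we have $p=2$, and $G=G_{31}$ has rank $4$.
\item For $W=H_4$ and $d=4$, we have $p=2$, and $G=G_{22}$ has rank $2$.
\item Let $d,e,k\geqslant2$ with $d$ and $e$ coprime, and let $W=G(e,e,dk)$. Then $h=e(dk-1)$ is prime to $d$, so $p=d$. A permutation matrix with $k$ cycles of length $d$ has a $\zeta_d$-eigenspace of dimension $k$, made of the vectors $(\zeta_d^{-j}z_i)_{i,j}$. Such a vector is regular when the $z_i^{de}$ are nonzero and distinct. The centralizer acts on $(z_1,\ldots,z_k)$ by the monomial matrices with entries in $\mu_d\mu_e=\mu_{de}$ whose product of entries lies in $\mu_d$. Hence $G=G(de,e,k)$.
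\end{enumerate}
\end{exemple}

\begin{rem}
In the language of \cite{Gar}, the elements of $T$ are the cyclic labels in $D^{kq}_{kp}(c)$ whose terms are all reflections. Parts (a) and (b) of Proposition \ref{prop:subquotient} are the counterparts of the Hurwitz presentation of the Springer groupoid and of the description of braided reflections by atomic loops. For $G_{31}$, the map $L$ has degree $4!\cdot60^4/(8\cdot12\cdot20\cdot24)=6750$, so $B(G_{31})$ is a quotient of a subgroup of index $6750$ in $\Lambda_4$.
\end{rem}

\subsection{The groups $G_{12}$ and $G_{13}$}
In suitable coordinates $(u,v)$ on $Q$, the discriminant of $G_{12}$ is $u^4-v^3$, with weights $(6,8)$, and the discriminant of $G_{13}$ is $v(u^3-v^2)$, with weights $(8,12)$ (see \cite[Chapter 6]{LT}).

\begin{prop}\label{prop:rank2}
The groups $G_{12}$ and $G_{13}$ have stable annular models.
\end{prop}
\begin{proof}
In both cases we give a model, and a finite index subgroup $\Gamma_1$ of $\Lambda_2$ with $[\Gamma_1,\Gamma_1]\subset\Gamma\subset\Gamma_1$, such that $\GT$ stabilizes $\widehat\Gamma_1$ and acts on its abelianization by the scalar $\lambda$. Then $\GT$ stabilizes $\widehat\Gamma$. It thus acts on $T=\widehat\Lambda_2/\widehat\Gamma$, and the model is stable, with the elements $(1,\gamma)$ acting trivially.

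For $G_{13}$, let $L(u,v)$ be the multiset formed by $v^2$ and $v^2-u^3$. This map is homogeneous, the origin is the only preimage of the origin, and so it is finite. It satisfies condition (2). The set $Y$ is the complement of $u=0$ in $M$, and it is an abelian unramified covering of the space of ordered pairs $(a_1,a_2)$ of distinct nonzero points, given by $v^2=a_1$ and $u^3=a_1-a_2$. We take $\Gamma_1:=\PBr_3$. As in the proof of Lemma \ref{lem:free}, $F$ sends each standard generator of $\PBr_3$ to a $\widehat\PBr_3$-conjugate of its $\lambda$-th power.

For $G_{12}$, set $a:=u^4$ and $b:=v^3$, and let $L(u,v)$ be the multiset of roots of
\[\tau^2-2(a+b)\tau+(a-b)^2.\]
Again $L$ is finite and homogeneous, and it satisfies condition (2). The discriminant of this polynomial is $16ab$, so $Y$ is an abelian unramified covering of $Y_1:=\{(a,b)~|~ab(a-b)\neq0\}$. In turn, $Y_1$ is the double covering of $U_2$ obtained by extracting the square root $a-b$ of $e_2$. We take $\Gamma_1:=\pi_1(Y_1)$. It is the kernel of the morphism $\Lambda_2\to\Z/2\Z$ which sends $s_1^2$ to $1$ and $s_2$ to $0$, so $\widehat\Gamma_1$ is stable under $\GT$.

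The abelianization of $\Gamma_1$ is generated by the meridians of the three lines $a=b$, $a=0$ and $b=0$, which are $s_1^4$, $s_2$ and $s_1^2s_2s_1^{-2}$ up to order. The element $f(s_1^2,s_2^2)$ lies in the closed derived subgroup of $\widehat\Lambda_2$, hence in $\widehat\Gamma_1$, and $s_1^{2(\lambda-1)}\in\widehat\Gamma_1$. The formulas of Theorem \ref{theo:drinfeldaction} then show that $F$ sends each of the three meridians to a $\widehat\Gamma_1$-conjugate of its $\lambda$-th power.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}\label{sec:proofmain}
The statement only depends on the pair $(Q,D)$, so we may replace $G$ with an isodiscriminantal group. By Section \ref{sec:reminders}, we may assume that $G$ is $G_{12}$, $G_{13}$, or one of the groups of Example \ref{ex:cases}. It then has a stable annular model by Propositions \ref{prop:springer} and \ref{prop:rank2}, and Theorem \ref{theo:stable} applies. \qed

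\section{Faithfulness and comparison with Drinfeld's action}\label{sec:faithful}

In this section, we fix an irreducible complex reflection group $G<\GL(V)$ of rank $k\geqslant2$, along with a stable annular model $L$ and the associated morphism $\Theta$. We denote by $\widetilde L:V\to E_k$ the composition of $L$ with the quotient map. It is finite, and it is an unramified covering over $U_k$.

Since $G$ is not abelian, it contains two reflections which do not commute. Let $Z$ be the intersection of their hyperplanes. Conjugating one reflection by the other gives a third reflecting hyperplane containing $Z$. We choose equations $\alpha_1$, $\alpha_2$ and $\alpha_1-\alpha_2$ for these three hyperplanes. The function $\alpha_1/\alpha_2$ maps $X$ to $C$, and it induces a morphism
\[\varphi:P\longrightarrow\pi_1(C).\]
Our goal is to recover the action of $\GT$ on $\Pi_C$ from $\Theta$ and $\varphi$.

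\subsection{The model near a flat of codimension two}

\begin{lem}\label{lem:generic}
For a general point $v\in Z$, the multiset $\widetilde L(v)$ consists of $0$ with multiplicity $2$ and of $k-2$ distinct nonzero points.
\end{lem}
\begin{proof}
The set $\widetilde L(Z)$ is closed and irreducible of codimension $2$, and all its elements contain $0$. The multisets containing $0$ at least twice also form an irreducible set of codimension $2$. If $\widetilde L(Z)$ is contained in this set, then the two are equal and we are done.

Otherwise, $0$ is a simple point of $\widetilde L(v)$ for general $v$. For dimension reasons, $\widetilde L(v)$ then has at most one multiple point, which is double. Thus $\widetilde L(v)$ has a neighborhood $O$ such that $\pi_1(O\cap U_k)$ is abelian. Let $\widetilde O$ be the component of $\widetilde L^{-1}(O)$ containing $v$. The fundamental group of $\widetilde O\cap\widetilde L^{-1}(U_k)$ is abelian, and so is its quotient $\pi_1(\widetilde O\cap X)$. But $\varphi$ maps the latter onto $\pi_1(C)$, which is a contradiction.
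\end{proof}

We fix such a point $v$, lying on no reflecting hyperplane other than those containing $Z$. We choose a small neighborhood $O=O_2\times O'$ of $\widetilde L(v)$, where $O_2\subset E_2$ is the set of multisets lying in a small disc around $0$, and where $O'$ is a product of $k-2$ small discs. Let $\widetilde O$ be the component of $\widetilde L^{-1}(O)$ containing $v$. We may assume that $v$ is the only preimage of $\widetilde L(v)$ in $\widetilde O$, and that the only reflecting hyperplanes meeting $\widetilde O$ are those containing $Z$.

We join the basepoint of $U_k$ to $O\cap U_k$ by a path which identifies $\pi_1(O\cap U_k)$ with the standard subgroup $\Lambda_2$ of $\Lambda_k$. We choose $t\in T$ so that the lift of this path starting at $t$ ends in the image of $\widetilde O$. The connected covering $\widetilde O\cap\widetilde L^{-1}(U_k)$ of $O\cap U_k$ then corresponds to a finite index subgroup $H$ of $\Lambda_2$. We have $H\subset\Gamma$, and $\Gamma\to B$ maps $H$ into $P$. Composing with $\varphi$, we get
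\[\varphi_H:H\longrightarrow\pi_1(C).\]

Let $\Sigma^\circ\to U_2$ be the covering with group $H$, and let $\Sigma$ be the normalization of $E_2$ in $\Sigma^\circ$. Some power of the scalar action on $E_2$ lifts to an action of $\C^*$ on $\Sigma$.

\begin{lem}\label{lem:plane}
The surface $\Sigma$ is a plane, on which $\C^*$ acts through scalars. There are three lines in $\Sigma\setminus\Sigma^\circ$ such that $\varphi_H$ is induced by the projection from $\Sigma^\circ$ to the complement $C$ of the three corresponding points of $\PP(\Sigma)$.
\end{lem}
\begin{proof}
Let $\Sigma_O$ be the preimage of $O_2$ in $\Sigma$. Both $\widetilde O$ and $\Sigma_O\times O'$ are normal and finite over $O$, and they restrict to the same covering of $O\cap U_k$. They are therefore isomorphic over $O$. It follows that $\Sigma$ has a single point $o$ above the origin of $E_2$, and that it is smooth at $o$. The action of $\C^*$ contracts the affine surface $\Sigma$ to $o$, so $\Sigma$ is a plane with a linear action of positive weights.

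The reflecting hyperplanes through $v$ correspond to the components of the curve $e_2=0$ in $\Sigma$. Hence there are at least three such components, and they are invariant, smooth at $o$, and pairwise transverse. If the two weights were different, then every invariant curve would be tangent at $o$ to one of the two axes. So the weights are equal, and these components are lines.

Since $Z\cap\widetilde O$ corresponds to $\{o\}\times O'$, the map $\alpha=(\alpha_1,\alpha_2)$ restricts on a slice $\Sigma_O\times\{\mathrm{pt}\}$ to a local isomorphism at $o$. It sends the three lines given by our chosen hyperplanes to three lines of $\C^2$. Near $o$, the maps $s\mapsto\varepsilon^{-1}\alpha(\varepsilon s)$ deform $\alpha$ to its linear part as $\varepsilon\to0$, and they preserve the complements of these lines. This gives the description of $\varphi_H$.
\end{proof}

\subsection{Recovering the action on $\Pi_C$}
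Let $H':=H\cap\PBr_3$. The group $\GT$ acts on $\widehat\Lambda_2$, and it stabilizes the open subgroup $\widehat H'$ for $F$ close to $1$. By Lemma \ref{lem:plane}, $\varphi_H$ is onto, so $\varphi_H(\widehat H')$ is open in $\Pi_C$.

\begin{prop}\label{prop:crossratio}
For $F$ close to $1$, there is $g\in\Pi_C$ such that $\varphi_H\circ F=\ad(g)\circ F\circ\varphi_H$ on $\widehat H'$.
\end{prop}
\begin{proof}
In this proof, $z$ is the full twist of $\Lambda_2$, and a bar denotes images in $\overline\Lambda_2:=\Lambda_2/\langle z\rangle$. The morphism $\varphi_H$ is onto and $\pi_1(C)$ has trivial center, so $\varphi_H$ factors through a morphism $\overline\varphi:\overline H\to\pi_1(C)$.

Let $U_2^*$ be the complement of $e_1=0$ in $U_2$. The function $j:=4e_2/e_1^2$ makes $U_2^*$ into a trivial $\C^*$-bundle over $C$, whose fiber represents $z$. The inclusion $U_2^*\subset U_2$ thus induces a surjection
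\[\varpi:\pi_1(C)\longrightarrow\overline\Lambda_2.\]

The function $j$ induces a map $\PP(\Sigma)\to\PP^1$, which is unramified over $C$ because $\Sigma^\circ\to U_2$ is unramified. Let $U$ be the preimage of $C$. The preimage of $U_2^*$ in $\Sigma^\circ$ is a $\C^*$-bundle over $U$, so $\pi_1(U)=\varpi^{-1}(\overline H)$. The curve $U$ avoids the three points of Lemma \ref{lem:plane}, and it is therefore part of a Belyi diagram in which $\iota_*=\overline\varphi\circ\varpi$.

We apply the same construction to the covering of $U_2$ by ordered pairs $(a_1,a_2)$, with the three lines $a_1=0$, $a_2=0$ and $a_1=a_2$. We get a second Belyi diagram, whose group is $\varpi^{-1}(\overline\PBr_3)$, and in which $\iota_*$ is the restriction of $\varpi$ with values in $\overline\PBr_3=\pi_1(C)$. The way in which the three punctures are labeled is irrelevant, as the outer action of $\GT$ commutes with $\Sym_3$.

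Since $z\in\PBr_3$, we have $\overline H\cap\overline\PBr_3=\overline{H'}$. Let $A$ be the closure of $\varpi^{-1}(\overline{H'})$ in $\Pi_C$. Then $\varpi(A)$ is the completion of $\overline{H'}$, an open subgroup of the completion of $\overline\PBr_3$. By Corollary \ref{cor:belyi}, for $F$ close to $1$, the group $A$ is stable under $F$ and we have, on $A$,
\[\varpi\circ F=\ad(g_1)\circ F\circ\varpi\qquad\text{and}\qquad\overline\varphi\circ\varpi\circ F=\ad(g_2)\circ F\circ\overline\varphi\circ\varpi,\]
with $g_1\in\varpi(A)$ and $g_2\in\Pi_C$. On the right-hand side of the first equality, $F$ is induced by Drinfeld's action on $\widehat\PBr_3$. Combining the two, we obtain
\[\overline\varphi\circ F\circ\varpi=\ad\big(\overline\varphi(g_1)^{-1}g_2\big)\circ F\circ\overline\varphi\circ\varpi\]
on $A$. This is the desired equality on $\varpi(A)$, and hence on $\widehat H'$.
\end{proof}

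The stabilizer of $t$ in $\GTt$ is open, and so is its image in $\GT$. Hence, for $F$ close to $1$, the automorphism $F$ of $\widehat\Lambda_k$ stabilizes $\widehat\Gamma$ and induces an automorphism $F_B$ of $\widehat B$ which represents $\Theta(F)$. By continuity, for $F$ close to $1$, the automorphism $F_B$ stabilizes $\widehat P$ and acts trivially on $G$.

\begin{cor}\label{cor:recover}
The following holds for $F$ close to $1$. If $F'\in\GT$ and $g'\in\Pi_C$ satisfy $\varphi\circ F_B=\ad(g')\circ F'\circ\varphi$ on $\widehat P$, then $F'=F$.
\end{cor}
\begin{proof}
The map $\widehat\Lambda_2\to\widehat\Lambda_k$ is equivariant, so $\widehat H'\to\widehat P$ intertwines $F$ and $F_B$. By Proposition \ref{prop:crossratio}, the automorphisms $\ad(g)\circ F$ and $\ad(g')\circ F'$ of $\Pi_C$ agree on the open subgroup $\varphi_H(\widehat H')$. They are equal by Lemma \ref{lem:slim}(a). We conclude using the injectivity of $\GT\to\Out(\Pi_C)$.
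\end{proof}

\begin{theo}\label{theo:faithful}
The morphism $\Theta$ is injective.
\end{theo}
\begin{proof}
Let $K$ be the kernel of $\Theta$, and let $F\in K$ be close to $1$. We have $F_B=\ad(b)$ for some $b\in\widehat B$. Since $F_B$ acts trivially on $G$, the image of $b$ in $G$ is central. As $Z(B)$ maps onto $Z(G)$, we may assume that $b\in\widehat P$. Then $\varphi\circ F_B=\ad(\varphi(b))\circ\varphi$, and $F=1$ by Corollary \ref{cor:recover}.

Thus the normal subgroup $K$ meets some open normal subgroup of $\GT$ trivially. The two subgroups then commute, and $K$ is trivial by Lemma \ref{lem:slim}(b).
\end{proof}

\begin{theo}\label{theo:drinfeld}
If $G=\Sym_n$ with $n\geqslant4$, then $\Theta$ is the outer action on $\widehat\Br_n$ given by Theorem \ref{theo:drinfeldaction}.
\end{theo}
\begin{proof}
We take for $Z$ the subspace on which the first three coordinates are equal. Using a path in $X$, we identify $B$ with $\Br_n$ in such a way that $\varphi$ forgets all strands but the first three, and then divides by the center of $\PBr_3$. By Section \ref{sec:GT}, $\varphi$ is equivariant for Drinfeld's action, at least up to inner automorphisms of $\Pi_C$. It is trivial on the full twist of $\Br_n$.

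By Theorem \ref{theo:MN}, we can write $\Theta(F)=(\Phi(F),\nu(F))$, where $\Phi$ is an endomorphism of $\GT$. For $F$ close to $1$, we have $F_B=\ad(b)\circ\Phi(F)\circ\phi_{\nu(F)}$ for some $b\in\widehat\Br_n$. The automorphisms $F_B$, $\Phi(F)$ and $\phi_{\nu(F)}$ act trivially on $\Sym_n$, whose center is trivial, so $b\in\widehat\PBr_n$. Hence $\varphi\circ F_B$ and $\Phi(F)\circ\varphi$ differ by an inner automorphism of $\Pi_C$, and $\Phi(F)=F$ by Corollary \ref{cor:recover}.

The endomorphism $\Phi$ is therefore the identity on an open normal subgroup. For every $F\in\GT$, the element $F^{-1}\Phi(F)$ centralizes this subgroup, so $\Phi(F)=F$ by Lemma \ref{lem:slim}(b).

Lastly, $\Theta(F)$ acts on the abelianization $\widehat\Z$ of $\widehat\Br_n$ by $\lambda(F)\nu(F)$. By Theorem \ref{theo:main}(b), it also acts by $\lambda(F)$. Hence $\nu(F)=1$.
\end{proof}

\end{document}
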